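\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\p{\partial}
\def\bp{\bar\partial}
\def\l{\lambda}
\def\bl{\bar\lambda}
\def\w{\omega}
\def\dd{\mathrm{d}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fr{\mathfrak{r}}
\def\CS{\mathcal{S}}
\def\CA{\mathcal{A}}
\def\CK{\mathcal{K}}
\def\CO{\mathcal{O}}
\def\tr{\operatorname{tr}}

\title{\bf All-Loop Conformal Invariance of Fermionic Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the conformal invariance of $\sigma$-models on the purely fermionic cosets $OSp(n|m)/SO(n)\times Sp(m)$. For $n=m+2$ their beta function vanishes at one loop but not at two loops. We prove that, once worldsheet superpartners are included, it vanishes to all orders of perturbation theory, although the target is not K\"ahler. The proof uses the Sugawara operator of the superpartners, whose current algebra is at the critical level precisely when $n=m+2$. The result extends to $D(2,1;\alpha)/SL(2)^3$ and to all real super-Grassmannians with vanishing Killing form. These are the cases missing from the list of conformal $\mathcal N=(1,1)$ models on symmetric superspaces. We also show that, for fixed $n-m\neq 2$, the models without superpartners have a weakly coupled fixed point to all orders in $1/(nm)$.
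\end{abstract}

\tableofcontents

\section{Introduction}

We ask which $\sigma$-models with a purely fermionic target are conformal, and we give an answer valid at every loop order for the orthosymplectic family. The targets are quotients of a supergroup by its full bosonic subgroup. They entered string theory in \cite{Berkovits,BV}, where a model on $U(2,2|4)/U(2,2)\times U(4)$ was proposed as a description of $AdS_5\times S^5$. In that model the target is K\"ahler and the anticommuting coordinates have commuting worldsheet superpartners.

In paper \cite{GM}, Grassi and Mezzalira used the cosets $OSp(n|m)/SO(n)\times Sp(m)$, without superpartners, to test fermionic T-duality. They found a one-loop divergence proportional to $n-m-2$, reported that the two-loop divergence also vanishes for $n=m+2$, and asked whether this persists to all orders.

Without worldsheet supersymmetry, the models with identically vanishing beta function are well understood. In \cite{BVW,BZV}, principal chiral models on $PSL(n|n)$ were shown to be conformal to all orders. Superspheres and projective superspaces were treated in \cite{RS}, and further supergroups and cosets in \cite{Babichenko}. In \cite{CCMS}, the classification of conformal symmetric superspaces was obtained by cohomological reduction. The cosets of \cite{GM} are not on that list. In fact, the known two-loop coefficient of the Grassmannians \cite{BHZ} gives $-2(m+1)^2$ for them, so the two-loop statement of \cite{GM} is incorrect. We recall this in sec.~\ref{twoloop} and claim no novelty for it.

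Less is known with $\mathcal N=(1,1)$ supersymmetry. The closest earlier work is \cite{CMS}, which lists two classes of conformal models. The first consists of the supersymmetric extensions of the models in \cite{CCMS}. The second consists of the hermitian symmetric superspaces with vanishing Killing form, where a second supersymmetry forbids corrections beyond one loop \cite{HPS}. The general case is left open there, and we know of no later treatment. Ricci-flatness alone is not enough in general, since a divergence can appear at four loops \cite{AFM,GVZ}. Neither known argument applies to the cosets of \cite{GM}. For $n\geq3$ they have no invariant complex structure, and the reduction of \cite{CCMS} needs an odd generator in the denominator.

We obtain the following results.
\begin{enumerate}
\item The $\mathcal N=(1,1)$ model on $OSp(n|m)/SO(n)\times Sp(m)$ is conformal to all orders if and only if $n=m+2$ (sec.~\ref{allloop}).
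\item All-order conformal invariance also holds for the $\mathcal N=(1,1)$ models on $D(2,1;\alpha)/SL(2)^3$ and on every real super-Grassmannian with vanishing Killing form. For the ordinary Grassmannians $O(p+q)/O(p)\times O(q)$, every coefficient of the $\mathcal N=(1,1)$ beta function is divisible by $p+q-2$ (sec.~\ref{other}).
\item Without superpartners, the cosets with fixed $n-m\neq2$ are conformal at an isolated small coupling, to all orders in $1/(nm)$ (sec.~\ref{BZ}).
\end{enumerate}
These are statements about formal power series. They rest on the standard renormalization theorems quoted in sec.~\ref{reg}.

Several ingredients of the method are borrowed. The relation between the level of fermions on a symmetric space and the Killing form is in \cite{GNO}. The Sugawara operator is known to be central at the critical level \cite{FF}. Chiral currents built from covariantly constant forms are studied in \cite{HP}, and a spin-two current of this type is used in \cite{SV} to argue for exact marginality on manifolds of exceptional holonomy. Our regularization follows the strategy of Adler and Bardeen \cite{AB}, and result 3 is an instance of the mechanism of \cite{BanksZaks}. The new step is to use the critical-level operator to force the trace of the supercurrent to vanish.

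The material is arranged in two parts. In the first, sec.~\ref{models}, we define the models and list their invariant operators. In the second we turn to the quantum theory: sec.~\ref{bosonic} treats the models without superpartners, sec.~\ref{allloop} contains the all-loop proof, and sec.~\ref{other} extends it to other cosets. Two short computations are placed in the appendices.

\part{Classical Analysis}

\section{Fermionic Coset Models}\label{models}

\subsection{Vielbeins and Action}

Let $G=OSp(n|m)$, with $n\geq3$ and $m\geq2$ even. Its Lie superalgebra is $\fh\oplus\fk$, where
\begin{equation}
\fh=\mathfrak{so}(n)\oplus\mathfrak{sp}(m),\qquad \fk=U\otimes W,\qquad U=\mathbb C^n,\quad W=\mathbb C^m .
\end{equation}
The reflections of $O(n)$ are symmetries of the model, so we take $H=O(n)\times Sp(m)$. The space $\fk$ is irreducible under $H$, and up to scale it has a single invariant bilinear form,
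\begin{equation}
\w(u,v)=\w_{MN}u^Mv^N,\qquad \w_{MN}=\delta_{ab}\,\varepsilon_{\alpha\beta},\qquad M=(a,\alpha),\quad N=(b,\beta).
\end{equation}

With anticommuting fields $\theta^M$ and the representative $g=\exp(\theta^MQ_M)$, we decompose
\begin{equation}
g^{-1}\dd g=(V+A)\,\dd z+(\bar V+\bar A)\,\dd\bar z ,
\end{equation}
where the vielbeins $V,\bar V$ lie in $\fk$ and the connection $A,\bar A$ lies in $\fh$. The model of \cite{GM} is
\begin{equation}\label{S0}
S_0=\frac{1}{\pi t}\int\dd^2z\;\w(V,\bar V).
\end{equation}
Here $\dd^2z$ is the area element, so that $\bp z^{-1}=\pi\delta^2(z)$. We normalize the generators by $\w(V,\bar V)=-\frac12\mathrm{Str}(V\bar V)$ in the defining representation, with the orthogonal block counted positively. Setting $\theta=\sqrt t\,\xi$ gives an expansion in powers of $t$ around free fields $\xi$.

\subsection{Worldsheet Supersymmetry}

Promoting $\theta$ to an $\mathcal N=(1,1)$ superfield adds two commuting fields $\l,\bl$ with values in $\fk$. They have weights $(\frac12,0)$ and $(0,\frac12)$. Their bilinears are the currents
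\begin{equation}
J_y=\tfrac12\,\w(\l,y\l),\qquad \bar J_y=\tfrac12\,\w(\bl,y\bl),\qquad y\in\mathfrak{sp}(\fk)\cong S^2\fk .
\end{equation}
From $S^2(U\otimes W)=(S^2U\otimes S^2W)\oplus(\Lambda^2U\otimes\Lambda^2W)$ we see that $\mathfrak{sp}(\fk)$ is the sum of the inequivalent irreducible $H$-modules
\begin{equation}\label{decomp}
\fr_1=\mathfrak{so}(n),\qquad \fr_2=\mathfrak{sp}(m),\qquad \fr_3=S^2_0U\otimes S^2W,\qquad \fr_4=\Lambda^2U\otimes\Lambda^2_0W .
\end{equation}
The subscript $0$ denotes the traceless part, and $\fr_4$ is absent for $m=2$. These modules are mutually orthogonal for the form $\tr_\fk(yy')$. Let $y_{is}$ and $y_i^s$ be dual bases of $\fr_i$. We consider the family of actions
\begin{equation}\label{S}
S=S_0+\frac1\pi\int\dd^2z\Big[\tfrac12\w(\l,\bar D\l)+\tfrac12\w(\bl,D\bl)+t\sum_{i=1}^4\rho_i\sum_sJ_{y_{is}}\bar J_{y_i^s}\Big],
\end{equation}
where $D=\p+A$ and $\bar D=\bp+\bar A$.

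In the supersymmetric model the quartic term is the Riemann tensor. On a symmetric space the curvature takes values in $\fh$, so classically
\begin{equation}\label{rho0}
\rho_3=\rho_4=0 .
\end{equation}
We shall not need the values of $\rho_1$ and $\rho_2$.

\subsection{Invariant Operators}\label{invariants}

A $G$-invariant local operator is an $H$-invariant polynomial in $V,\bar V,\l,\bl$ and their covariant derivatives. Since $H$ contains an element acting as $-1$ on $\fk$, each monomial has an even number of fields. The action is also invariant under worldsheet parity and under the separate sign changes of $\l$ and $\bl$. Counting weights then gives the following lists.
\begin{itemize}
\item The scalars of dimension at most two that respect all these symmetries are the identity and the terms of (\ref{S}). In particular, the sign changes forbid $\w(\l,\bl)$.
\item There is no invariant of weight $(1,0)$ or $(0,1)$, because $\w(\l,\l)=\w(\bl,\bl)=0$.
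\item The only invariant of weight $(\frac32,0)$ is $\w(\l,V)$.
\item The only invariant of weight $(\frac12,1)$ is $\w(\l,\bar V)$.
\end{itemize}
The last two weights are those of the two components of the left supercurrent. Both operators are linear in $\l$ and contain no $\bl$.

\part{Quantum Analysis}

\section{Models without Superpartners}\label{bosonic}

\subsection{Index Loops}\label{index}

We write the beta function as
\begin{equation}
\beta(t)=\mu\frac{\dd t}{\dd\mu}=-\sum_{L\geq1}b_L\,t^{L+1}.
\end{equation}
It is useful to regard our coset as one of the real super-Grassmannians
\begin{equation}\label{Gr}
\frac{OSp(a+c\,|\,b+d)}{OSp(a|b)\times OSp(c|d)},\qquad p=a-b,\quad q=c-d .
\end{equation}
Here $p$ and $q$ are the superdimensions of the two defining modules. The ordinary Grassmannians have $b=d=0$, and our coset has
\begin{equation}\label{pq}
(p,q)=(n,-m).
\end{equation}

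In the background field expansion, every vertex is a single supertrace of matrices in the defining representation. Each propagator carries two index lines, one for each factor of the denominator, and a closed index line gives a factor $p$ or $q$. The momentum integrals, with subdivergences subtracted graph by graph, do not depend on $p$ and $q$.

A ribbon graph with $L$ loops has at most $L+1$ boundary components, by Euler's formula. At least one of them meets an external leg. Hence $b_L$ is a polynomial in $p$ and $q$ of total degree at most $L$, and it is the same polynomial for all the spaces (\ref{Gr}). It is symmetric, because exchanging the two factors gives the same model. The argument applies unchanged to $\mathcal N=(1,1)$ superfields.

\subsection{The Two-Loop Obstruction}\label{twoloop}

The first two coefficients are scheme independent. For a metric $\gamma_{ij}$ normalized as in (\ref{S0}), they are given by \cite{Friedan}
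\begin{equation}
R_{ij}=b_1\gamma_{ij},\qquad \tfrac12R_{iklr}R_j{}^{klr}=b_2\gamma_{ij}.
\end{equation}
The contractions in app.~\ref{appcurv} reproduce the result of \cite{BHZ},
\begin{equation}\label{b12}
b_1=p+q-2,\qquad b_2=2pq-p-q .
\end{equation}
Using (\ref{pq}), we get $b_1=n-m-2$ and $b_2=m-n-2mn$. For $n=m+2$ this gives
\begin{equation}
\beta(t)=2(m+1)^2\,t^3+O(t^4)\neq0 .
\end{equation}

The factor $m-n-2mn$ does appear in the second two-loop graph of \cite{GM}. The sum of the graphs is expressed there through one integral with a double pole, with coefficients evaluated in exactly two dimensions. That does not determine the simple pole, which is what gives $b_2$.

\subsection{Fixed Points for $n\neq m+2$}\label{BZ}

Let us fix $\delta=n-m-2$ and set
\begin{equation}
u=\frac1{nm},\qquad t=u\tau .
\end{equation}
By sec.~\ref{index}, $b_L$ is a polynomial in $p+q=\delta+2$ and $pq=-1/u$, of degree at most $\lfloor L/2\rfloor$ in $pq$. The term $b_Lt^{L-1}$ is therefore of order $u^{\lceil L/2\rceil-1}$ or higher. With (\ref{b12}) we obtain
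\begin{equation}\label{F}
-\frac{\beta}{t^2}=\delta-2\tau+\sum_{k\geq1}u^kF_k(\tau).
\end{equation}
Each $F_k$ is a polynomial that receives contributions only from $L\leq2k+2$.

The $\tau$-derivative of (\ref{F}) at $u=0$ is $-2$. Thus (\ref{F}) has a unique zero $\tau_*=\delta/2+\sum_{k\geq1}\tau_ku^k$, where $2\tau_k$ is a polynomial in the preceding coefficients. For $\delta\neq0$ we have found a nontrivial fixed point, to all orders in $u$:
\begin{equation}
t_*=\frac{n-m-2}{2nm}+O(u^2),\qquad \beta'(t_*)=\frac{(n-m-2)^2}{2nm}+O(u^2).
\end{equation}
It is attractive in the infrared. Both signs of $t_*$ are admissible, since a Grassmann integral imposes no positivity condition.

The trace of the stress tensor is $\beta\,\p\mathcal L/\p t$ up to the divergence of an invariant vector \cite{Tseytlin}, and no such vector exists. The fixed point is therefore conformal, and not only scale invariant. For $\delta=0$ it merges with the free point.

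\section{All-Loop Computation}\label{allloop}

\subsection{Outline of the Method}

We now consider the $\mathcal N=(1,1)$ model. Its one-loop coefficient is again $n-m-2$ \cite{AFM}, so we may assume $n=m+2$.

Supersymmetry relates the trace of the stress tensor to the component of the supercurrent of weight $(\frac12,1)$. By sec.~\ref{invariants}, this component is a multiple of $\w(\l,\bar V)$. We shall show that the multiple is zero, by acting on the conservation law with a contour integral of the $\mathfrak{so}(n)$ Sugawara operator $X$.

For this we need $X$ to be holomorphic in the interacting theory. We first prove that it is, provided the bare couplings obey (\ref{rho0}). We then prove that the counterterms required by supersymmetry never violate (\ref{rho0}).

\subsection{Regularization}\label{reg}

We choose a cut-off that preserves $G$ and leaves the propagators of $\l$ and $\bl$ untouched. Let
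\begin{equation}
\CK=1+\big(-D_\mu D_\mu/\Lambda^2\big)^\nu ,
\end{equation}
with $\nu$ a large integer. We make two changes in (\ref{S}).
\begin{itemize}
\item We replace $\w(V,\bar V)$ by $\w(V,\CK\bar V)$, as in the higher derivative regularization of \cite{Slavnov}.
\item We write the quartic term as the exchange of a Gaussian vector field $B=\sum_iB_i$, with $B_i\in\fr_i$. Its only contractions are $\langle B_i\bar B_i\rangle\propto t\rho_i\,\CK^{-1}$, and its partition function is normalized to one. If $\rho_i=0$, then $B_i$ is absent.
\end{itemize}

At fixed $\theta$ and $B$, the fields $\l,\bl$ are free fields in the external connection $\CA=A+B$. We define their correlators by expanding in $\CA$. The coefficients are free chiral correlators, which are rational functions of the positions. We extend them to coincident points as principal values, for instance $(z-w)^{-2}=-\p_z(z-w)^{-1}$. This is the only extension covariant under rotations and dilatations, because a delta function would carry antiholomorphic weight.

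The product of the left and right functionals is made gauge invariant by the usual local term proportional to $\int\tr_\fk\CA\bar\CA$ \cite{PW}, which contains neither $\l$ nor $\bl$. The group $G$ acts on $\l,\bl$ and $\CA$ by compensating gauge transformations, so it is preserved.

An $L$-loop graph built only from $\theta$ lines and vertices of the regulated kinetic term has degree of divergence at most $2-2\nu(L-1)$. For large $\nu$, every other loop that contains a $\theta$ or $B$ line is superficially convergent. The only remaining divergences are thus the one-loop graphs of the first kind. They form the determinant of a covariant elliptic operator, which involves only $\theta$ and is subtracted covariantly.

To remove infrared divergences we give $\theta$ a mass that vanishes inside a large disc. All operators are inserted in this disc, where the mass does not affect local operator equations.

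We use two standard results.
\begin{itemize}
\item[(R1)] A two-dimensional coset model is renormalizable by field redefinitions and invariant counterterms of dimension at most two, and two invariant schemes differ by a finite redefinition of couplings and fields \cite{Friedan,BBBCD}. As usual, at each order a bare composite operator is a combination of renormalized operators of no higher dimension. The coefficients of those of equal dimension are polynomials in $\log\Lambda$, and renormalized operator equations hold at separated points up to negative powers of $\Lambda$ times logarithms.
\item[(R2)] The $\mathcal N=(1,1)$ supersymmetry of a coset model has no anomaly: the Ward identities of supersymmetry and of $G$ can be imposed together to all orders \cite{Bonneau}.
\end{itemize}
These results are stated in the literature for commuting coordinates, and we apply them with the usual grading signs. For $OSp(n|m)$ this is justified by the argument of sec.~\ref{index}: at each order a Ward identity is a polynomial identity in $p$ and $q$.

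By sec.~\ref{invariants}, (\ref{S}) is the most general action allowed by the symmetries of the cut-off theory. Hence (R1) and (R2) imply that we can choose the bare couplings so that the limit $\Lambda\to\infty$ is the supersymmetric model. From now on $t$ denotes the renormalized coupling. The bare coupling is $t+O(t^2)$, and the bare $\rho_i$ have expansions
\begin{equation}
\rho_i=\sum_{k\geq0}\rho_{i,k}\,t^k ,
\end{equation}
whose coefficients are at most polynomial in $\log\Lambda$.

Again by sec.~\ref{invariants}, the renormalized left supercurrent has components
\begin{equation}\label{supercurrent}
\CS=Z\,t^{-1/2}\w(\l,V),\qquad \CS'=Z'\,t^{-1/2}\w(\l,\bar V),
\end{equation}
with $Z=1+O(t)$ and $Z'=O(t)$. Its conservation law is
\begin{equation}\label{cons}
\Delta\equiv\bp\CS+\p\CS'\approx0 .
\end{equation}
The symbol $\approx$ denotes equality in correlators at separated points, order by order in $t$, up to terms that vanish as $\Lambda\to\infty$.

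\subsection{Currents at the Critical Level}

In the free theory we have (app.~\ref{appcurr})
\begin{equation}\label{JJ}
J_y(z)\l(w)\sim-\frac{y\l(w)}{z-w},\qquad
J_y(z)J_{y'}(w)\sim-\frac{\tr_\fk(yy')}{2(z-w)^2}+\frac{J_{[y,y']}(w)}{z-w}.
\end{equation}
Let $e_r,e^r$ be dual bases of $\mathfrak{so}(n)$ for the form $\frac12\tr_U(yy')$. The level with respect to this form is $-m$. We define the Sugawara operator, without the usual normalization factor, by
\begin{equation}
X=\sum_r:\!J_{e_r}J_{e^r}\!:\,,
\end{equation}
and we define $\bar X$ in the same way from $\bl$. For $y\in\mathfrak{so}(n)$,
\begin{equation}\label{JX}
J_y(z)X(w)\sim\frac{2(n-2-m)\,J_y(w)}{(z-w)^2}.
\end{equation}
The currents of $\mathfrak{sp}(m)$ have no singularity with those of $\mathfrak{so}(n)$. Therefore, for $n=m+2$,
\begin{equation}\label{central}
X(z)J_y(w)\ \text{is regular for every } y\in\fh .
\end{equation}

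By (\ref{JJ}) and the orthogonality of the $\fr_i$, the field $\l$ and the currents in $\fr_3$ and $\fr_4$ are primaries of the $\mathfrak{so}(n)$ current algebra. Their products with $X$ thus have at most a double pole, whose coefficient is the Casimir eigenvalue:
\begin{align}
X(z)\l(w)&=\frac{(n-1)\,\l(w)}{(z-w)^2}+O\Big(\frac1{z-w}\Big),\label{Xl}\\
X(z)J_y(w)&=\frac{C_i\,J_y(w)}{(z-w)^2}+O\Big(\frac1{z-w}\Big),\qquad y\in\fr_i,\quad i=3,4.\label{XJ}
\end{align}
Here $C_3=2n$ and $C_4=2(n-2)$. All three eigenvalues are nonzero.

\subsection{Ward Identities}\label{ward}

In this subsection we take $\rho_3=\rho_4=0$, with the other bare couplings arbitrary, and we keep $\Lambda$ finite. The connection $\CA$ then takes values in $\fh$.

Consider a correlator of $X(z)$ with operators that are at most linear in $\l$. At fixed $\theta$ and $B$, its left-moving factor is a sum of terms
\begin{equation}\label{chiral}
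\int\prod_j\dd^2w_j\;\Big\langle X(z)\prod_jJ_{\bar\CA(w_j)}(w_j)\prod_l\l(x_l)\Big\rangle_0 .
\end{equation}
The free correlator is a rational function of $z$ that decays at infinity. By (\ref{central}), it has no pole at any $w_j$. It is therefore the sum of its polar parts at the points $x_l$, which are given by (\ref{Xl}).

This identity also holds for the principal values, since both sides are covariant extensions of the same function. All the dependence on $z$ now lies in explicit factors $(z-x_l)^{-1}$ and $(z-x_l)^{-2}$, which are unaffected by the integrals over $w_j$, $\theta$ and $B$.

We conclude that in the interacting cut-off theory $X(z)$ is holomorphic away from the external insertions of $\l$. At an operator $O$ linear in $\l$,
\begin{equation}
X(z)O(x')=\frac{(n-1)\,O(x')}{(z-x')^2}+\frac{O_1(x')}{z-x'}+\text{regular},
\end{equation}
for some $O_1$ that we do not need. Take a circle centered at $x$ that encloses $x'$ and no other insertion. Then
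\begin{equation}
\oint\frac{\dd z}{2\pi i}\,(z-x)^2X(z)\,O(x')=2(n-1)(x'-x)\,O(x')+(x'-x)^2O_1(x').
\end{equation}
We differentiate with respect to $x'$ or $\bar x'$ and set $x'=x$. The result is
\begin{equation}
\oint\frac{\dd z}{2\pi i}\,(z-x)^2X(z)\,\p O(x)=2(n-1)\,O(x),\qquad
\oint\frac{\dd z}{2\pi i}\,(z-x)^2X(z)\,\bp O(x)=0 .
\end{equation}
Both operators in (\ref{supercurrent}) are linear in $\l$. We obtain a first Ward identity,
\begin{equation}\label{WI1}
\oint\frac{\dd z}{2\pi i}\,(z-x)^2X(z)\,\Delta(x)=2(n-1)\,\CS'(x).
\end{equation}

The same reasoning shows that $\bar X$ has poles only at insertions of $\bl$. Since $\Delta$ contains no $\bl$, we obtain a second identity,
\begin{equation}\label{WI2}
\oint\frac{\dd\bar z}{2\pi i}\,(\bar z-\bar x)\,\bar X(\bar z)\,\Delta(x)=0 .
\end{equation}
In (\ref{WI2}) the circle is oriented so that the integral extracts the residue in $\bar z$.

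Both identities are exact at finite $\Lambda$, for any $Z$ and $Z'$. We do not need $X$ to have a finite limit. It has spin two and dimension two, so it cannot mix with operators of lower dimension, and by (R1) it diverges at most as a power of $\log\Lambda$ at each order. The corrections to (\ref{cons}) are suppressed by a power of $\Lambda$. Hence (\ref{cons}) remains valid in the presence of $X$ or $\bar X$ on a circle of fixed radius.

\subsection{Quartic Counterterms}\label{quartic}

We return to the supersymmetric values of the bare couplings and prove that (\ref{rho0}) holds to all orders. Suppose it does not, and let $k$ be the lowest order for which $(\rho_{3,k},\rho_{4,k})\neq(0,0)$. Consider
\begin{equation}
\Gamma=\Big\langle\oint\frac{\dd\bar z}{2\pi i}\,(\bar z-\bar x)\,\bar X(\bar z)\,\Delta(x)\;\CO\Big\rangle ,
\end{equation}
where $\CO$ is a product $\xi\,\l\,\bl\,\bl$ of elementary fields at distinct points outside the circle. By (\ref{cons}), $\Gamma\approx0$.

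We now expand $\Gamma$ in $\rho_3$ and $\rho_4$, keeping the other bare couplings and $Z,Z'$ fixed. The term of order zero vanishes by (\ref{WI2}). Each $\rho_i$ is accompanied by a factor $t$. The leading term of $\Gamma$ is therefore of order $t^{k+1}$, and it comes from one insertion of
\begin{equation}\label{insertion}
-\frac{t^{k+1}}{\pi}\sum_{i=3,4}\rho_{i,k}\sum_s\int\dd^2w\;J_{y_{is}}\bar J_{y_i^s}
\end{equation}
in the free theory. At this order $\Delta=\bp\,\w(\l,\p\xi)$, and $\CK^{-1}$ tends to $1$ as $\Lambda\to\infty$.

The derivative $\bp$ annihilates all contractions of $\w(\l,\p\xi)$ with $\CO$. Only the contraction of $\l(x)$ with the current in (\ref{insertion}) contributes. By (\ref{JJ}) it equals $y_{is}\l/(x-w)$, and $\bp$ turns the pole into $\pi\delta^2(x-w)$. The net effect is to replace $\Delta(x)$ by
\begin{equation}
-t^{k+1}\sum_{i=3,4}\rho_{i,k}\,Y_i(x),\qquad Y_i=\sum_s\w(y_{is}\l,\p\xi)\,\bar J_{y_i^s}.
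\end{equation}
By the antiholomorphic version of (\ref{XJ}), the contour integral multiplies $Y_i$ by $C_i$. Thus
\begin{equation}
\Gamma\approx-t^{k+1}\sum_{i=3,4}\rho_{i,k}\,C_i\,\big\langle Y_i(x)\,\CO\big\rangle_0+O(t^{k+2}).
\end{equation}

The bilinears $\bar J_{y_i^s}$ are linearly independent, and $\w(y\l,\p\xi)\neq0$ for $y\neq0$. The operators $Y_3$ and $Y_4$ are therefore linearly independent, and so are their free correlators with $\CO$. (For $m=2$ only $Y_3$ is present.) Since $C_i\neq0$, the condition $\Gamma\approx0$ forces $\rho_{i,k}\to0$ as $\Lambda\to\infty$. A polynomial in $\log\Lambda$ with this limit is zero, which contradicts the choice of $k$.

Hence $\rho_3=\rho_4=0$ to all orders, and sec.~\ref{ward} applies to the supersymmetric model.

\subsection{Results}

By (\ref{cons}), the left-hand side of (\ref{WI1}) vanishes as $\Lambda\to\infty$. Since $n-1\neq0$, the renormalized theory satisfies
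\begin{equation}\label{holo}
\CS'=0,\qquad \bp\CS=0 .
\end{equation}

Let $\mathcal Q$ be the left supercharge, normalized so that $\mathcal Q^2$ generates translations in $z$. The operators
\begin{equation}
T=\tfrac12\{\mathcal Q,\CS\},\qquad \Theta=\tfrac12\{\mathcal Q,\CS'\}
\end{equation}
are the components of an invariant conserved current with charge $\mathcal Q^2$. Two such currents could differ only by an improvement term built from an invariant of weight $(1,0)$, and there is none. So $(T,\Theta)$ is the stress tensor, and by (\ref{holo}) its trace $\Theta$ vanishes. Parity gives the same conclusion for the right-movers.

Finally, the trace anomaly equation \cite{Tseytlin} states that $\Theta$ is proportional to $\beta(t)\,\p\mathcal L/\p t$, again with no total derivative term. The operator $\p\mathcal L/\p t$ is nonzero, since its leading term is a multiple of $\w(\p\xi,\bp\xi)$. It follows that $\beta=0$. This property is unchanged by redefinitions of $t$, so it holds in every scheme. We have proved the following.

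\medskip\noindent
{\bf Theorem.} {\it Let $m\geq2$ be even and $n\geq3$. The $\mathcal N=(1,1)$ $\sigma$-model on $OSp(n|m)/SO(n)\times Sp(m)$ has vanishing beta function to all orders if and only if $n=m+2$. In that case it is superconformal at every order in $t$.}
\medskip

There is no conflict with the four-loop divergence of general Ricci-flat targets \cite{GVZ}. On an inhomogeneous target, the counterterms and the supercurrent contain arbitrary tensor fields, and the finite lists of sec.~\ref{invariants} are not available.

\section{Other Cosets}\label{other}

\subsection{$D(2,1;\alpha)/SL(2)^3$}

For $\alpha\neq0,-1$, this is a purely fermionic coset with $\fk=(\mathbf2,\mathbf2,\mathbf2)$. The module $\fk$ is irreducible, and $H$ contains an element acting as $-1$. The lists of sec.~\ref{invariants} therefore hold, with (\ref{decomp}) replaced by
\begin{equation}
\mathfrak{sp}(\fk)=\fh\oplus(\mathbf3,\mathbf3,\mathbf3).
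\end{equation}

We build $X$ from the first $\mathfrak{sl}(2)$, using the trace form of the doublet. By (\ref{JJ}) the level is $-2$, and the adjoint Casimir is $4$. Equation (\ref{modes}) then gives (\ref{central}). The Casimir eigenvalue is $\frac32$ on $\fk$ and $4$ on $(\mathbf3,\mathbf3,\mathbf3)$.

These are the only group-theoretic facts used in sec.~\ref{allloop}. The proof goes through with $n-1$ replaced by $\frac32$, and with $(\mathbf3,\mathbf3,\mathbf3)$ in place of $\fr_3$ and $\fr_4$. The $\mathcal N=(1,1)$ model is thus superconformal to all orders, for every such $\alpha$.

\subsection{Real Super-Grassmannians}

Let $\hat b_L(p,q)$ be the $L$-loop coefficient of the $\mathcal N=(1,1)$ model on (\ref{Gr}), computed with superfields. It is a polynomial, by sec.~\ref{index}. The Theorem gives
\begin{equation}
\hat b_L(m+2,-m)=0,\qquad m=2,4,6,\dots
\end{equation}
The polynomial $\hat b_L(p,2-p)$ has infinitely many zeros, so it vanishes identically. Therefore
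\begin{equation}\label{div}
\hat b_L(p,q)\ \text{is divisible by}\ p+q-2\qquad\text{for every }L .
\end{equation}
The condition $p+q=2$ is the vanishing of the Killing form of the numerator. Every real super-Grassmannian with vanishing Killing form thus defines a conformal $\mathcal N=(1,1)$ model. The cases in \cite{CMS} have $p=0,1$ or $2$.

Equation (\ref{div}) also applies to the ordinary Grassmannians, where it can be compared with explicit computations. The two- and three-loop terms of the supersymmetric model vanish, and its four-loop term is the $\zeta(3)$ part of the bosonic one \cite{GVZ,JJM}. For the real Grassmannians, this part of the result of \cite{Wegner} factorizes as
\begin{equation}
-\tfrac32\,\zeta(3)\,(p+q-2)(p-2)(q-2),
\end{equation}
in agreement with (\ref{div}). This comparison is not used in the proof.

\subsection{The List of Conformal Models}

The one-loop beta function of a symmetric superspace is proportional to the Killing form. Among the basic classical supergroups, it vanishes for $PSL(n|n)$, $OSp(2n+2|2n)$ and $D(2,1;\alpha)$. By the classification in \cite{Serganova}, the associated irreducible symmetric superspaces with an even invariant metric are, up to real forms:
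\begin{itemize}
\item the supergroups themselves and $PSL(2n|2n)/OSp(2n|2n)$;
\item the hermitian symmetric superspaces;
\item the real super-Grassmannians and $D(2,1;\alpha)/SL(2)^3$.
\end{itemize}
We quote the conformal invariance of the $\mathcal N=(1,1)$ models in the first two lines from \cite{CMS}, and we have proved it for the third. Taken together, these results show that on such a space the $\mathcal N=(1,1)$ model is conformal to all orders exactly when it is conformal at one loop.

\section*{Conclusions}
\addcontentsline{toc}{section}{Conclusions}

We have settled the all-order question raised in \cite{GM}. The condition $n=m+2$ does not make the original fermionic coset conformal. It does make the $\mathcal N=(1,1)$ extension conformal at every loop order, because it places the $\mathfrak{so}(n)$ currents of the superpartners at the critical level. Through the polynomial dependence on superdimensions, the fermionic cosets then determine the answer for all real super-Grassmannians. Without superpartners, the weakly coupled conformal points occur instead for $n\neq m+2$ and large $nm$.

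Some questions remain open. 1) Our results are perturbative; do these conformal theories exist at finite coupling, and at finite $nm$ for the fixed points of sec.~\ref{BZ}? 2) The other central elements of the critical current algebra \cite{FF} also satisfy (\ref{central}); can they be used to compute the spectrum? 3) We have not treated the T-dual models of \cite{GM}, which are not homogeneous; does the argument extend to their supersymmetric versions?

\appendix

\section{Curvature of the Grassmannians}\label{appcurv}

By sec.~\ref{index}, it suffices to take $p$ and $q$ positive. A tangent vector is a $p\times q$ matrix $v$, of squared length $\tr(vv^T)$. The curvature of the symmetric space is $R=R'+R''$, with
\begin{align}
R'_{a\alpha,b\beta,c\gamma,d\delta}&=(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc})\,\delta_{\alpha\beta}\delta_{\gamma\delta},\\
R''_{a\alpha,b\beta,c\gamma,d\delta}&=\delta_{ab}\delta_{cd}\,(\delta_{\alpha\gamma}\delta_{\beta\delta}-\delta_{\alpha\delta}\delta_{\beta\gamma}).
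\end{align}
For $p=1$ this is the unit sphere. Contracting the first and third pairs of indices gives $b_1=(p-1)+(q-1)$. The full contractions are
\begin{equation}
R'\cdot R'=2p(p-1)q^2,\qquad R''\cdot R''=2q(q-1)p^2,\qquad R'\cdot R''=0 .
\end{equation}
Dividing their sum by twice the dimension $pq$ gives $b_2=2pq-p-q$.

\section{Current Algebra}\label{appcurr}

The free propagator is $\l^M(z)\l^N(w)\sim\w^{MN}/(z-w)$, with $\w^{MN}\w_{NP}=\delta^M_P$. For $y\in\mathfrak{sp}(\fk)$, the matrix $(\w y)_{MN}$ is symmetric and $(\w y)_{MN}\w^{NP}=-y^P{}_M$. Single contractions give the simple poles in (\ref{JJ}). The double contraction gives
\begin{equation}
\tfrac12(\w y)_{MN}(\w y')_{PQ}\,\w^{MP}\w^{NQ}=-\tfrac12\tr_\fk(yy').
\end{equation}

Consider an ideal of $\fh$ with invariant form $(\,,)$, level $\kappa$ and adjoint Casimir $C_{\rm ad}$. The state corresponding to $X$ is $|X\rangle=\sum_rJ_{e_r,-1}J_{e^r,-1}|0\rangle$. For $y$ in the ideal, the mode algebra gives
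\begin{equation}\label{modes}
J_{y,0}|X\rangle=0,\qquad
J_{y,1}|X\rangle=(2\kappa+C_{\rm ad})\,J_{y,-1}|0\rangle,\qquad
J_{y,2}|X\rangle=\kappa\sum_r([y,e_r],e^r)\,|0\rangle=0 .
\end{equation}
Higher modes annihilate $|X\rangle$ for dimensional reasons.

For $\mathfrak{so}(n)$ we have $\tr_\fk=m\tr_U$, so $\kappa=-m$ with respect to $\frac12\tr_U$. The Casimir $\sum_re_re^r$ equals $n-1$ on $U$, $2(n-2)$ on $\Lambda^2U$ and $2n$ on $S_0^2U$. Substituting in (\ref{modes}) gives (\ref{JX}). On a primary state, the positive modes of $X$ vanish and its zero mode is the Casimir. This gives (\ref{Xl}) and (\ref{XJ}).

\end{document}
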